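\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFK}{{\rm HFK}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\ub}{{\rm u}^u_b}

\begin{document}

\title[Band unknotting numbers of torus knots]{The unoriented band unknotting numbers of torus knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Himeno proved that the least number of band surgeries, orientable or not, needed to unknot a torus knot is its pinch number. We give a short proof of this theorem. The lower bound again comes from the torsion order of unoriented knot Floer homology, but we follow its change under a pinch move without any Heegaard diagram. The main step reduces to the fact that lengthening an interval by one adds exactly one integer to it.
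\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every knot $K\subset S^3$ can be unknotted by band surgeries. When the bands need not respect orientations, the least number required is the {\it unoriented band unknotting number\/} $\ub(K)$. See \cite{AK14,HNT90} for background.

This paper concerns the torus knots $T_{p,q}$. Mirroring does not affect $\ub$, so we consider only positive ones. The following formula was conjectured by Bettersworth and Ernst \cite{BE19}, who established the upper bound, and was proved by Himeno \cite{Him25}. Our purpose is to give a simpler proof.

\begin{theorem}[\cite{Him25}]\label{thm_main}
Let $p,q>1$ be coprime, where $p$ is odd and either $q$ is even or $q>p$. Given an expansion
\[
\frac{q}{p}=a_0+\cfrac{\pm 2}{a_1+\cfrac{\pm 1}{a_2+\cfrac{\pm 1}{\cdots+\cfrac{\pm 1}{a_n}}}}
\]
with an integer $a_0\ge 0$, an odd integer $a_1\ge 3$ and even integers $a_2,\ldots,a_n\ge 2$, we have $\ub(T_{p,q})=n$.
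\end{theorem}

The upper bound is realized by Batson's {\it pinch move\/} \cite{Bat14}, a band surgery that takes a torus knot to a smaller one. The {\it pinch number\/} $P(p,q)$ counts the pinch moves applied to $T_{p,q}$ until the unknot first appears. For the lower bound we follow Himeno in using the {\it torsion order\/} $\Ord'$ of Gong and Marengon \cite{GM23}, which satisfies $\Ord'\le\ub$. It then suffices to show that a pinch move lowers $\Ord'$. This is the heart of the problem, and it gives
\begin{equation}\label{eq_all}
\Ord'(T_{p,q})=\ub(T_{p,q})=P(p,q).
\end{equation}

The torsion orders of some torus knots were computed in \cite{GM23}. Eftekhary \cite{Eft22} treated the family $T_{p,pk+1}$, and noted that the torsion order agreed with $P(p,q)$ in all of his examples. Himeno settled the general case by tracking a pinch move on a $(1,1)$--diagram. Through a case analysis of the regions and bigons of the diagram, he showed that the move divides the differential by the variable $U$.

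We keep his idea of finding two complexes whose differentials differ by a factor of $U$, but we obtain them arithmetically. The exponents in the differential for $T_{p,q}$ can be taken to be the numbers of integers in certain explicit intervals (Lemma \ref{lem_intervals}). Among these are the intervals of the pinched knot, each translated by an integer and lengthened by one (Proposition \ref{prop_step}).

\begin{remark}
We quote three results: the formula for a pinch move (Lemma \ref{lem_Batson}), the inequality of Gong and Marengon (Proposition \ref{prop_GM}), and the staircase theorem of Ozsv\'ath and Szab\'o (Proposition \ref{prop_OS}). No result of \cite{Him25} is used. A route through the Alexander polynomial is mentioned in \cite[Remark 1.2]{Him25} and set aside there as difficult. What makes it easy here is to allow staircases with steps of length zero.
\end{remark}

\section{The pinch move}

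This section puts the pinch move in a convenient form and identifies $P(p,q)$ with the integer $n$ of Theorem \ref{thm_main}.

Draw $T_{p,q}$ on the standard torus. The pinch move is the surgery along a band in this torus that joins two neighboring strands.

\begin{lemma}[\cite{Bat14}; Lemmas 2.1 and 2.2 of \cite{JV21}]\label{lem_Batson}
Let $p,q>1$ be coprime, and let $t,h$ be the integers with $0<t<p$, $0<h<q$ and $hp-tq=1$. Up to orientation, the pinch move takes $T_{p,q}$ to $T_{p-2t,\,q-2h}$.
\end{lemma}

In the same range, the only solution of $hp-tq=-1$ is obtained by replacing $(t,h)$ with $(p-t,q-h)$, which just negates $(p-2t,q-2h)$. The two entries of this vector cannot have strictly opposite signs, because $h(p-2t)-t(q-2h)=\pm1$. Hence there are integers $t,h,r,s$ with
\begin{equation}\label{eq_pinch}
(p,q)=(r+2t,\ s+2h),\qquad hp-tq=\pm1,\qquad t,h>0,\quad r,s\ge0,
\end{equation}
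and whenever \eqref{eq_pinch} holds, the pinch move takes $T_{p,q}$ to $T_{r,s}$.

The next formula is deduced in \cite{Him25} from a theorem of Jabuka and Van Cott \cite{JV21}. We check it directly.

\begin{proposition}\label{prop_fraction}
Under the hypotheses of Theorem \ref{thm_main}, $P(p,q)=n$.
\end{proposition}

\begin{proof}
Write $b_1=\pm2$ and $b_2,\ldots,b_n=\pm1$ for the numerators in the expansion. Define $v_k=(p_k,q_k)$ by
\[
v_0=(1,a_0),\qquad v_1=(a_1,\ a_0a_1+b_1),\qquad v_k=a_kv_{k-1}+b_kv_{k-2}\quad(2\le k\le n).
\]
These give the convergents, so $q_n/p_n=q/p$, and by induction $p_{k-1}q_k-p_kq_{k-1}=\pm2$. The parities of the $a_k$ imply $v_k\equiv v_0\pmod 2$. In particular $p_k$ is odd, and so it is coprime to $q_k$.

Clearly $p_1>p_0$. Also $q_1-q_0\ge 2a_0+b_1$ is positive unless $a_0\le1$ and $b_1=-2$. This exception cannot occur. Indeed, each tail $a_k+b_{k+1}/(\cdots)$ with $k\ge1$ exceeds $1$, by downward induction, so we would have $0<q/p<a_0\le 1$. Then $a_0=1$, so $q=|q_n|$ would be odd and less than $p$, contrary to the hypothesis. Since $a_k\ge2$ for $k\ge2$, the recurrence now shows that both $(p_k)$ and $(q_k)$ are strictly increasing. In particular $v_n=(p,q)$.

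For $1\le k\le n$, it follows that $(t,h)=(v_k-v_{k-1})/2$ is a pair of positive integers, and
\[
hp_k-tq_k=(p_{k-1}q_k-p_kq_{k-1})/2=\pm1 .
\]
So $p_k,q_k>1$, and by \eqref{eq_pinch} the pinch move takes the nontrivial knot $T_{p_k,q_k}$ to $T_{p_{k-1},q_{k-1}}$. Finally, $T_{p_0,q_0}=T_{1,a_0}$ is the unknot.
\end{proof}

\section{The unoriented knot Floer homology}

This section collects what we need from Floer theory.

The unoriented knot Floer homology $\HFK'(K)$ of \cite{OSS17} is the homology of the knot Floer complex in which both basepoints are counted by the same variable $U$. It is a finitely generated graded $\F_2[U]$--module, so its torsion submodule is killed by some power $U^n$. The least such $n\ge0$ is $\Ord'(K)$. For the unknot, $\HFK'\cong\F_2[U]$ and $\Ord'=0$.

\begin{proposition}[Corollary 1.9 of \cite{GM23}]\label{prop_GM}
Every knot $K\subset S^3$ satisfies $\Ord'(K)\le\ub(K)$.
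\end{proposition}

Let $d_0,e_0,\ldots,d_{N-1},e_{N-1}$ be nonnegative integers. Let $X$ and $Y$ be the free $\F_2[U]$--modules on $x_0,\ldots,x_{N-1}$ and on $y_0,\ldots,y_N$, respectively. The {\it staircase\/} with {\it steps\/} $(d_0,e_0,\ldots,d_{N-1},e_{N-1})$ is the two-term complex
\[
\partial\colon X\to Y,\qquad \partial x_k=U^{d_k}y_k+U^{e_k}y_{k+1}.
\]
The map $\partial$ is injective, as one sees from the largest index occurring in a nonzero element of $X$. So the homology is $Y/\partial X$, which has generators $y_k$ and relations $U^{d_k}y_k=U^{e_k}y_{k+1}$.

A positive torus knot is an $L$--space knot, so its knot Floer complex is given by the work of Ozsv\'ath and Szab\'o. For the form stated here, see also \cite[Section 7]{GM23} and \cite[Example 5.1]{Eft22}.

\begin{proposition}[\cite{OS05}]\label{prop_OS}
Let $p,q>1$ be coprime. The Alexander polynomial of $T_{p,q}$ has the form $\sum_{i=0}^{2M}(-1)^iz^{c_i}$ with $M\ge1$ and $0=c_0<c_1<\cdots<c_{2M}$. The module $\HFK'(T_{p,q})$ is isomorphic to the homology of the staircase with steps $(c_1-c_0,\ c_2-c_1,\ \ldots,\ c_{2M}-c_{2M-1})$.
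\end{proposition}

The torsion order can be read from any staircase with the right homology.

\begin{lemma}\label{lem_order}
Let $\partial\colon X\to Y$ be a staircase whose homology is isomorphic to $\HFK'(K)$, and let $n\ge1$. Then $\Ord'(K)\ge n$ if and only if some $x\in X\setminus UX$ satisfies $\partial x\in U^nY$.
\end{lemma}

\begin{proof}
We have $\Ord'(K)\ge n$ exactly when some $y\in Y$ satisfies $U^ny\in\partial X$ and $U^{n-1}y\notin\partial X$. If $U^ny=\partial x$, then, since $\partial$ is injective and $Y$ is free, $U^{n-1}y\in\partial X$ is equivalent to $x\in UX$.
\end{proof}

All the steps in Proposition \ref{prop_OS} are positive. Taking $x=x_0$, we obtain
\begin{equation}\label{eq_base}
\Ord'(T_{p,q})\ge1\qquad\text{for } p,q>1.
\end{equation}

\section{A staircase of a torus knot}

This section constructs a staircase for $T_{p,q}$ whose steps are given by a closed formula. It comes from writing the semigroup $S=\{ip+jq\mid i,j\in\Z_{\ge0}\}$ as the set of integers in a union of intervals. That description of $S$ is familiar from the theory of proportionally modular semigroups; see \cite{RG09}.

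\begin{lemma}\label{lem_intervals}
Let $p,q>1$, and let $t,h$ be any positive integers with $hp-tq=1$. Put $N=qt$. For $0\le k<N$, let $d_k$ and $e_k$ be the numbers of integers in
\[
I_k=\left[\frac{kq}{h},\ \frac{kp}{t}\right]\qquad\text{and}\qquad
J_k=\left(\frac{kp}{t},\ \frac{(k+1)q}{h}\right),
\]
respectively. Then these real intervals are nonempty, and $\HFK'(T_{p,q})$ is isomorphic to the homology of the staircase with steps $(d_0,e_0,\ldots,d_{N-1},e_{N-1})$.
\end{lemma}

\begin{proof}
Let $W$ be the infinite word whose $m$-th letter ($m\ge0$) is $\mathtt{1}$ if $m\in S$ and $\mathtt{0}$ otherwise. Each element of $S$ is uniquely of the form $ip+jq$ with $i\ge0$ and $0\le j<p$. So the Alexander polynomial of $T_{p,q}$ is
\[
\frac{(1-z)(1-z^{pq})}{(1-z^p)(1-z^q)}=(1-z)\sum_{m\in S}z^m .
\]
Thus the maximal runs of equal letters in $W$ begin at $c_0,\ldots,c_{2M}$, and the steps in Proposition \ref{prop_OS} are the lengths of the finite runs.

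Define $I_k$ by the formula above for every $k\ge0$. The integer solutions of $ip+jq=m$ are $(i,j)=(mh-kq,\ kp-mt)$ with $k\in\Z$. Hence an integer $m\ge0$ belongs to $S$ if and only if $m\in I_k$ for some $k\ge0$. From $hp-tq=1$ we get
\[
\frac{kp}{t}-\frac{kq}{h}=\frac{k}{ht},\qquad
\frac{(k+1)q}{h}-\frac{kp}{t}=\frac{N-k}{ht}.
\]
So $I_0,J_0,\ldots,I_{N-1},J_{N-1}$ are nonempty and partition $[0,Nq/h)$ in this order, while the union of the $I_k$ with $k\ge N$ is $[Nq/h,\infty)$. Therefore
\begin{equation}\label{eq_word}
W=\mathtt{1}^{d_0}\,\mathtt{0}^{e_0}\cdots\mathtt{1}^{d_{N-1}}\,\mathtt{0}^{e_{N-1}}\,\mathtt{111}\cdots,\qquad d_0>0.
\end{equation}

It remains to remove the zero steps, using the relation $U^{d_k}y_k=U^{e_k}y_{k+1}$.
\begin{itemize}
\item If $d_k=0$, then $k>0$ and the relation eliminates $y_k$. The three steps $e_{k-1},0,e_k$ become the single step $e_{k-1}+e_k$.
\item If $e_k=0$, the relation eliminates $y_{k+1}$. The steps $d_k,0,d_{k+1}$ become $d_k+d_{k+1}$, or, if $e_k$ is the last step, the steps $d_k,0$ are deleted.
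\end{itemize}
Each operation shortens the staircase and preserves both its homology and \eqref{eq_word}. Once no zero is left, the steps are the lengths of the finite runs of $W$, so we have reached the staircase of Proposition \ref{prop_OS}.
\end{proof}

\section{The pinch move and the staircase}

This section compares the staircases before and after a pinch move, and then deduces Theorem \ref{thm_main}.

\subsection{Integers in the intervals}
The point is that the same pair $(t,h)$ can be used in Lemma \ref{lem_intervals} for both knots.

\begin{example}
The pinch move takes $T_{9,4}$ to $T_{5,2}$, with $(t,h)=(2,1)$. The two sequences of steps are
\begin{align*}
T_{9,4}&:\quad (1,3,1,3,\ \mathbf{2,2,2,2,3,1,3,1},\ 4,0,4,0),\\
T_{5,2}&:\quad (1,1,1,1,2,0,2,0).
\end{align*}
Adding one to every step of $T_{5,2}$ gives the boldface steps of $T_{9,4}$.
\end{example}

\begin{proposition}\label{prop_step}
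Let $p,q>1$ be coprime, and let $r,s$ be as in \eqref{eq_pinch}. Then $\Ord'(T_{p,q})\ge\Ord'(T_{r,s})+1$.
\end{proposition}

\begin{proof}
Put $n=\Ord'(T_{r,s})$. By \eqref{eq_base} we may assume $n\ge1$, so that $T_{r,s}$ is nontrivial and $r,s>1$. Exchanging $(p,r,t)$ with $(q,s,h)$ changes neither knot, so we may also assume $hp-tq=1$. Then $hr-ts=1$ as well. Apply Lemma \ref{lem_intervals} to both knots with this pair $(t,h)$, and use primes for the objects belonging to $T_{r,s}$.

Let $0\le k<st$, so that $k+ht<qt$, and put $c=2k+qt$. Substituting $p=r+2t$, $q=s+2h$ and $hp=qt+1$ gives
\begin{align*}
I'_k&=\left[\frac{ks}{h},\ \frac{kr}{t}\right], &
I_{k+ht}&=c+\left[\frac{ks}{h},\ \frac{kr}{t}+1\right],\\
J'_k&=\left(\frac{kr}{t},\ \frac{(k+1)s}{h}\right), &
J_{k+ht}&=c+1+\left(\frac{kr}{t},\ \frac{(k+1)s}{h}+1\right).
\end{align*}
In each row, the second interval is obtained from the first, which is nonempty, by lengthening it by one and translating it by an integer. It therefore contains exactly one more integer:
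\[
d_{k+ht}=d'_k+1,\qquad e_{k+ht}=e'_k+1 .
\]
So the $\F_2[U]$--linear map $\iota$ defined by $\iota(x'_k)=x_{k+ht}$ for $0\le k<st$ and $\iota(y'_k)=y_{k+ht}$ for $0\le k\le st$ satisfies
\[
\partial\circ\iota=U\cdot\iota\circ\partial'\quad\text{on } X'.
\]
By Lemma \ref{lem_order}, there is $x'\in X'\setminus UX'$ with $\partial'x'\in U^nY'$. Then $\iota(x')\in X\setminus UX$ and $\partial\iota(x')\in U^{n+1}Y$. The same lemma gives $\Ord'(T_{p,q})\ge n+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Proposition \ref{prop_step} to each of the $P(p,q)$ pinch moves leading from $T_{p,q}$ to the unknot. This gives the first inequality in
\[
P(p,q)\le\Ord'(T_{p,q})\le\ub(T_{p,q})\le P(p,q).
\]
The second is Proposition \ref{prop_GM}, and the third holds because pinch moves are band surgeries. This proves \eqref{eq_all} for all coprime $p,q>1$. Under the hypotheses of the theorem, the common value is $n$ by Proposition \ref{prop_fraction}.
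\end{proof}

\end{document}
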